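# Maximal inequalities for Fourier series with dependent coefficients and the Marcus–Pisier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Davis-type inequality in the uniform norm for Fourier series on a compact abelian group whose coefficients are arbitrary martingale differences. We deduce that the Marcus–Pisier criterion for almost sure uniform convergence holds for martingale differences under the same moment assumptions as for independent variables. On the circle, the criterion is necessary and sufficient for every non-zero stationary sequence satisfying Hannan's condition, and this condition is sharp. The proofs rely on a submodular version of the entropy integral. An application to randomly weighted ergodic series is given.

**Keywords:** decoupling; Hannan's condition; martingale differences; maximal inequalities; metric entropy; random Fourier series.

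## 1. Introduction and notation

Throughout, $G$ is a compact metrizable abelian group with Haar probability $\mu$, and $(\gamma_k)_{k\ge1}$ is a sequence of continuous characters, not necessarily distinct. The *trigonometric case* is $G=\mathbb T$, $\gamma_k(t)=e^{ikt}$. We write $\|\cdot\|_\infty$ for the norm of $C(G)$ and $\|\cdot\|_p$ for that of $\mathbf L^p(\mathbf P)$. The letter $K$ denotes a numerical constant which may change from line to line. Independent random signs are denoted by $\varepsilon_k$, and independent standard Gaussian variables by $g_k$.

For a complex sequence $a$, let $a^{(n)}=(a_1,\dots,a_n,0,\dots)$ and $\rho_a^2(s,t)=\sum_k|a_k|^2|\gamma_k(s)-\gamma_k(t)|^2$. Let $\mathcal N(\rho_a,r)$ be the least number of $\rho_a$-balls of radius $r$ covering $G$. Set
$$J(a)=\Big(\sum_k|a_k|^2\Big)^{1/2}+\int_0^\infty\sqrt{\log\mathcal N(\rho_a,r)}\,dr,\qquad R(a)=\sup_n\mathbf E\Big\|\sum_{k\le n}\varepsilon_ka_k\gamma_k\Big\|_\infty ,$$
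with $J(a)=\infty$ if $a\notin\ell^2$. When $a$ is random, the expectation defining $R(a)$ is over the signs only. We study the partial sums
$$S_n=\sum_{k=1}^na_k\xi_k\gamma_k ,$$
where $a$ is deterministic and the $\xi_k$ are centered random variables.

The theorem of Dudley and Fernique on stationary Gaussian processes (see [17], Chapter 13) gives
$$K^{-1}J(a)\le\sup_n\mathbf E\Big\|\sum_{k\le n}g_ka_k\gamma_k\Big\|_\infty\le KJ(a).\tag{1}$$
Marcus and Pisier [19] proved that, likewise,
$$K^{-1}J(a)\le R(a)\le KJ(a).\tag{2}$$
They also showed that, for *independent* symmetric $\xi_k$ such that
$$\sup_k\mathbf E|\xi_k|^2<\infty\quad\text{and}\quad\inf_k\mathbf E|\xi_k|>0,\tag{3}$$
the sequence $S_n$ converges uniformly almost surely if and only if $J(a)<\infty$. This completed a line of work going back to Paley, Salem and Zygmund [24].

Less is known without independence. If $(\xi_k)$ is a subgaussian sequence, for instance a bounded martingale difference sequence, then $J(a)<\infty$ is still sufficient, by Dudley's bound (see [23]). Cohen and Cuny [6] proved estimates of Salem–Zygmund type for bounded martingale differences and bounded weakly dependent variables. For dependent variables in $\mathbf L^p$, their bound contains a power of the degree. For square integrable martingale differences, a factor $\sqrt{\log n}$ can be recovered from the inequalities of Pinelis [22], but estimates in terms of the degree are not sharp for irregular coefficients. Mukeru [21] obtained sufficient conditions and necessary conditions for stationary *Gaussian* sequences, and presents the study in $C(\mathbb T)$ of series with dependent coefficients as an important open problem.

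The problem considered here is whether the Marcus–Pisier criterion survives, in both directions and with only two moments, when the coefficients are dependent. The usual proof cannot be followed. It conditions on the moduli $|\xi_k|$ and uses the symmetry of the signs, whereas the future moduli of a martingale may determine its past signs.

We show that the criterion does survive. In Theorem 3.2, independence and symmetry are replaced by the martingale difference property, and (3) is unchanged. In Theorem 3.3, we treat stationary sequences under the condition of Hannan [15]. No mixing rate, conditional moment bound or positivity of the spectral density is needed. Proposition 3.1 shows that Hannan's condition cannot be relaxed.

These results rest on two inequalities stated in Section 2. The first one bounds a Fourier series with martingale difference coefficients $d_k$ by the *random* quantity $R(d)$. The second is a minoration for sums of independent copies of a martingale. Section 4 contains an application to ergodic series, and the proofs are in Section 5.

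## 2. Maximal inequalities and minoration for martingale differences

In this section, $d=(d_k)_{1\le k\le n}$ is a sequence of integrable complex martingale differences with respect to a filtration $(\mathcal F_k)$, and $M_k=\sum_{j\le k}d_j\gamma_j$.

**Theorem 2.1.** *For every $p\in[1,\infty[$,*
$$\Big\|\max_{k\le n}\|M_k\|_\infty\Big\|_p\le Kp\,\|R(d)\|_p.\tag{4}$$

**Remark 2.1.** If $G$ is trivial, $R(d)$ is equivalent to the square function, and the case $p=1$ is the upper inequality of Davis [8]. It matters that the $\gamma_k$ are characters. With arbitrary continuous functions in their place, (4) is false, because decoupling fails in $c_0$ (Garling [12]; see also [7]). We do not know whether (4) can be reversed for arbitrary martingale differences when the characters are distinct.

**Corollary 2.1.** *Let $p\ge2$. If $\|d_k\|_p\le|b_k|$ for all $k$, then*
$$\Big\|\max_{k\le n}\|M_k\|_\infty\Big\|_p\le Kp\,R(b).$$

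We denote by $K_1$ the constant in this bound for $p=2$. The next corollary says that independent coefficients are the worst case. For scalar martingales, such comparisons are due to de la Peña [10].

**Corollary 2.2.** *Let $d_1^*,\dots,d_n^*$ be independent, with $d_k^*$ distributed as $d_k$. Then*
$$\mathbf E\max_{k\le n}\|M_k\|_\infty\le K\,\mathbf E\Big\|\sum_{k\le n}d_k^*\gamma_k\Big\|_\infty .$$

**Remark 2.2.** These three results also hold for the functions $e^{i\lambda_kt}$ on $[-\pi,\pi]$, with arbitrary real $\lambda_k$. Indeed, write $\lambda_k=n_k+\theta_k$ with $n_k\in\mathbf Z$ and $|\theta_k|\le1/2$. Expanding $e^{i\theta_kt}$ gives
$$\sup_{|t|\le\pi}\Big|\sum_kc_ke^{i\lambda_kt}\Big|\le\sum_{r\ge0}\frac{(\pi/2)^r}{r!}\sup_{|t|\le\pi}\Big|\sum_kc_k(2\theta_k)^re^{in_kt}\Big|,$$
and the same holds with $\lambda_k$ and $n_k$ exchanged. It remains to apply the results to the martingale differences $(2\theta_k)^rd_k$ and to use the contraction principle.

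Our lower bounds come from the following proposition.

**Proposition 2.1.** *There is a numerical constant $\eta_0>0$ with the following property. Let $\mathbb H$ be a finite-dimensional real Euclidean space and $v\in\mathbb H$. Let $(D_l)$ be a finite sequence of integrable $\mathbb H$-valued martingale differences, and let $(D^{(i)}_l)$, $1\le i\le N$, be independent copies of it. Assume that, for every $l$,*
$$\mathbf P\Big(\frac1N\sum_{i=1}^N\langle h,D_l^{(i)}\rangle^2\ge\langle h,v\rangle^2\ \text{ for all }h\in\mathbb H\Big)\ge1-\eta_0.\tag{5}$$
*Let $\Lambda_l:\mathbb H\to C(G)$ be real-linear maps with $\Lambda_lv=b_l\chi_l$, where $b_l\in\mathbf C$ and $\chi_l$ is a character. Then*
$$\mathbf E\Big\|\sum_l\Lambda_l\Big(\frac1{\sqrt N}\sum_{i=1}^ND_l^{(i)}\Big)\Big\|_\infty\ge\frac1{32}\,\mathbf E\Big\|\sum_l\varepsilon_lb_l\chi_l\Big\|_\infty .$$

## 3. Uniform convergence of random Fourier series

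### 3.1. Martingale differences

We begin with a pathwise criterion.

**Theorem 3.1.** *Let $d=(d_k)_{k\ge1}$ be martingale differences with $\mathbf E\sup_k|d_k|<\infty$. Then $\sum_kd_k\gamma_k$ converges uniformly almost surely on the event $\{J(d)<\infty\}$.*

**Theorem 3.2.** *Let $(\xi_k)_{k\ge1}$ be complex martingale differences with $\|\xi_k\|_2\le1$.*

*(a) If $J(a)<\infty$, then $S_n$ converges uniformly almost surely, and $\big\|\sup_n\|S_n\|_\infty\big\|_2\le KJ(a)$.*

*(b) Assume also that $\mathbf E|\xi_k|\ge\delta>0$ for all $k$. There is $c>0$, depending only on $\delta$, such that $\mathbf E\|S_n\|_\infty\ge cJ(a^{(n)})$ for all $a$ and $n$. If $J(a)=\infty$, then $\mathbf P(\sup_n\|S_n\|_\infty=\infty)\ge c$.*

*Hence, under (3), $S_n$ converges uniformly almost surely if and only if $J(a)<\infty$.*

**Remark 3.1.** The probability in (b) need not be one: take $\xi_k=\mathbf 1_B\varepsilon_k$ with $B$ independent of the signs.

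**Comment 3.1.** Corollary 2.2 also covers infinite variance. Applied to the tails of the series, it shows that $\sum d_k\gamma_k$ converges uniformly almost surely whenever $\sum d_k^*\gamma_k$ converges in $\mathbf L^1(C(G))$. For example, the condition of Marcus and Pisier [20] for $p$-stable series, $1<p<2$, is sufficient for all martingale differences with the same symmetric $p$-stable marginals.

### 3.2. Stationary sequences

Let $T$ be an invertible measure-preserving transformation of $(\Omega,\mathcal A,\mathbf P)$. Let $\mathcal F_k=T^{-k}\mathcal F_0$ be an increasing filtration, and put $P_k=\mathbf E(\cdot|\mathcal F_k)-\mathbf E(\cdot|\mathcal F_{k-1})$. We consider $\xi_k=\xi_0\circ T^k$, where $\xi_0\in\mathbf L^2$ is regular, meaning that $\xi_0=\sum_{j\in\mathbf Z}P_j\xi_0$. Hannan's condition reads
$$\sum_{j\in\mathbf Z}\alpha_j<\infty,\qquad\text{where }\alpha_j=\|P_0\xi_j\|_2.\tag{6}$$

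**Theorem 3.3.** *Let $\xi_0$ be regular and satisfy (6).*

*(a) If $J(a)<\infty$, then $S_n$ converges uniformly almost surely, and*
$$\Big\|\sup_n\|S_n\|_\infty\Big\|_2\le KJ(a)\sum_j\alpha_j .$$

*(b) In the trigonometric case, if $\|\xi_0\|_2>0$, there is $c>0$, independent of $a$ and $n$, such that $\mathbf E\|S_n\|_\infty\ge cJ(a^{(n)})$. If $J(a)=\infty$, then $\sup_n\|S_n\|_\infty=\infty$ with positive probability.*

*(c) If in (b) the transformation $T$ is mixing in the ergodic-theoretic sense, this probability is one.*

**Remark 3.2.** The spectral density may vanish on intervals, and $\xi_0$ may be a coboundary. By [9], Remark 3.3, condition (6) holds as soon as
$$\sum_{n\ge1}n^{-1/2}\big(\|\mathbf E(\xi_n|\mathcal F_0)\|_2+\|\xi_{-n}-\mathbf E(\xi_{-n}|\mathcal F_0)\|_2\big)<\infty .$$

No weaker condition on the size of the $\alpha_j$ is sufficient.

**Proposition 3.1.** *Let $(\alpha_j)_{j\ge0}$ be non-negative, in $\ell^2$ but not in $\ell^1$. Let $\xi_k=\sum_{j\ge0}\alpha_jg_{k-j}$, so that $\|P_0\xi_j\|_2=\alpha_j$. In the trigonometric case, there is a sequence $a$ with $J(a)<\infty$ and $\sup_n\|S_n\|_\infty=\infty$ almost surely.*

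**Example 1.** Let $a_k=k^{-1/2}(\log k)^{-b}$ for $k\ge2$. In the trigonometric case, $J(a)<\infty$ if and only if $b>1$ (see [19], Chapter VII). The threshold $b=1$ is therefore the same for all the sequences covered by Theorems 3.2(b) and 3.3(b).

**Example 2.** Let $f$ be a non-zero, centered, $1$-periodic function in $\mathbf L^2[0,1]$. Let $f_j$ be its conditional expectation on the dyadic intervals of length $2^{-j}$, and assume that $\sum_j\|f_{j+1}-f_j\|_2<\infty$. Theorem 3.3 applies to the shift on binary digits. Hence, for almost every $x$, the series $\sum_ka_kf(2^kx)e^{ikt}$ converges uniformly in $t$ if $J(a)<\infty$, and its partial sums are not uniformly bounded if $J(a)=\infty$.

## 4. Application to randomly weighted ergodic series

Uniform estimates for random polynomials are a standard route to ergodic theorems with random weights (see [6] and its references). For convergence in norm, Theorem 3.3 gives an exact criterion. Here $J$ refers to the trigonometric case.

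**Theorem 4.1.** *Let $\xi_0$ be non-zero and regular, and assume (6).*

*(a) If $J(a)<\infty$, then for almost every $\omega$ the series $\sum_ka_k\xi_k(\omega)U^k$ converges in operator norm, uniformly over all contractions $U$ of a Hilbert space.*

*(b) If $J(a)=\infty$, the following holds for $\omega$ in a set of positive probability, which has probability one if $T$ is mixing. For every aperiodic invertible measure-preserving transformation $\tau$ of a standard probability space, there is $f\in\mathbf L^2$ such that the partial sums of $\sum_ka_k\xi_k(\omega)f\circ\tau^k$ are unbounded in $\mathbf L^2$.*

*Proof.* By von Neumann's inequality, $\|\sum_{n<k\le m}a_k\xi_kU^k\|\le\|S_m-S_n\|_\infty$, which gives (a). In (b), Rokhlin's lemma shows that the spectrum of the unitary operator $f\mapsto f\circ\tau$ is the whole circle. The $n$th partial sum thus has operator norm $\|S_n\|_\infty$, and the Banach–Steinhaus theorem applies. ∎

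## 5. Proofs

### 5.1. A free energy functional

In this subsection and the next one, we replace $G$ by $G\times\mathbb T$ and $\gamma_k$ by $(t,z)\mapsto z\gamma_k(t)$, where $|z|=1$. This does not change any norm $\|\sum c_k\gamma_k\|_\infty$. Each $\gamma_k$ is now uniformly distributed on the circle. Moreover, $X=\operatorname{Re}\sum c_k\gamma_k$ satisfies $\int X\,d\mu=0$ and $\max X=\|\sum c_k\gamma_k\|_\infty$.

For $x\in\mathbf R_+^n$, define
$$Q_x=\sum_{k=1}^nx_k(1-\operatorname{Re}\gamma_k),\qquad F(x)=-\log\int e^{-Q_x}d\mu,\qquad\Psi(x)=\int_0^\infty F(\beta^2x)\,\frac{d\beta}{\beta^2}.$$
Related integrals have recently been used in place of entropy integrals in [3, 18, 25]. What we need from $\Psi$ is property (ii) below. Let $u_1,\dots,u_n$ be the canonical basis of $\mathbf R^n$, and write $|a|^2=(|a_k|^2)_k$.

**Lemma 5.1.** *(i) The function $\Psi$ is finite, continuous, non-decreasing and concave. One has $\Psi(\lambda x)=\sqrt\lambda\,\Psi(x)$ and $\Psi(u_k)=\kappa$, where $\kappa>0$ is a numerical constant.*

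*(ii) For $x,y,h\in\mathbf R_+^n$, $\ \Psi(x+y+h)-\Psi(x+y)\le\Psi(x+h)-\Psi(x)$. In particular, $\Psi$ is subadditive.*

*(iii) The function $\Psi^2$ is superadditive and concave.*

*Proof.* The function $F$ is smooth, non-decreasing and concave, with $F(0)=0$. The derivative $\partial_k\partial_lF(x)$ is minus the covariance of $\operatorname{Re}\gamma_k$ and $\operatorname{Re}\gamma_l$ under the probability proportional to $e^{-Q_x}\mu$. It is non-positive by Ginibre's inequality (Lemma A.1). So $F$ satisfies (ii), and is subadditive.

Next,
$$F(su_k)=-\log\frac1{2\pi}\int_0^{2\pi}e^{-s(1-\cos\theta)}d\theta .$$
This is positive, at most $s$, and $O(\log s)$ at infinity. Hence $\Psi(u_k)=\kappa\in\,]0,\infty[$. Homogeneity follows by a change of variable, and subadditivity gives $\Psi(x)\le\kappa\sum\sqrt{x_k}$. Assertions (i) and (ii) follow by integration, continuity being a consequence of $|\Psi(x)-\Psi(y)|\le\kappa\sum|x_k-y_k|^{1/2}$.

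For (iii), let $\Psi^2(x)=s>0$ and $\Psi^2(y)=t>0$. The point $(x+y)/(s+t)$ is a convex combination of $x/s$ and $y/t$, at which $\Psi$ equals $1$. By concavity, $\Psi^2(x+y)\ge s+t$. Being superadditive and $1$-homogeneous, $\Psi^2$ is concave. ∎

The next lemma uses the telescoping argument familiar from correlation and adaptivity gaps for submodular functions [1, 4]. We write $x_{<k}=\sum_{j<k}x_ju_j$, and similarly $x_{\le k}$.

**Lemma 5.2.** *Let $x,x'$ be random vectors in $\mathbf R_+^n$ with $\mathbf E\sqrt{x_k}<\infty$. Assume that $(x_{<k},x'_k)$ and $(x_{<k},x_k)$ have the same law for each $k$. Then $\mathbf E\Psi(x+x')\le2\,\mathbf E\Psi(x)$.*

*Proof.* By Lemma 5.1(ii),
$$\Psi(x+x')-\Psi(x)=\sum_k\big(\Psi(x+x'_{\le k})-\Psi(x+x'_{<k})\big)\le\sum_k\big(\Psi(x_{<k}+x'_ku_k)-\Psi(x_{<k})\big).$$
The expectation of the last sum is unchanged if each $x_k'$ is replaced by $x_k$. It then telescopes to $\mathbf E\Psi(x)$. ∎

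We call an integrable sequence $(y_k)$, adapted to a filtration $(\mathcal H_k)$, *symmetric with predictable moduli* if $|y_k|$ is $\mathcal H_{k-1}$-measurable and the law of $y_k$ given $\mathcal H_{k-1}$ is symmetric. The following lemma replaces chaining. Since it averages with respect to a fixed measure, as in [2], the randomness of the metric causes no difficulty.

**Lemma 5.3.** *If $(y_k)_{k\le n}$ is symmetric with predictable moduli, then*
$$\mathbf E\Big\|\sum_ky_k\gamma_k\Big\|_\infty\le6\,\mathbf E\Psi(|y|^2).$$

*Proof.* Put $x=|y|^2$ and $X=\operatorname{Re}\sum y_k\gamma_k$. For $\beta>0$, let
$$\Phi(\beta)=\log\int e^{\beta X}d\mu,\qquad F_\beta=F(4\beta^2x),$$
$$Z_\beta=\iint\exp\big(2\beta(X(s)-X(s+h))-4\beta^2Q_x(h)\big)\,\mu(ds)\,\mu(dh).$$
For $c\in\mathbf C$, symmetry and the bound $\cosh r\le e^{r^2/2}$ give
$$\mathbf E\big(e^{\operatorname{Re}(cy_k)-|c|^2|y_k|^2/2}\,\big|\,\mathcal H_{k-1}\big)\le1.$$
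Take $c=2\beta(\gamma_k(s)-\gamma_k(s+h))$, for which $|c|^2/2=4\beta^2(1-\operatorname{Re}\gamma_k(h))$. Successive conditioning yields $\mathbf EZ_\beta\le1$, so $\mathbf E\log Z_\beta\le0$.

Now fix $\omega$. Consider the probability $\nu(dh)=\exp(F_\beta-4\beta^2Q_x(h))\,\mu(dh)$, whose density is at most $e^{F_\beta}$. Let $Y(s)=\int X(s+h)\,\nu(dh)$. By Jensen's inequality,
$$e^{\beta Y(s)}\le e^{F_\beta+\Phi(\beta)}\quad\text{for all }s,\qquad\int e^{2\beta(X-Y)}d\mu\le e^{F_\beta}Z_\beta .$$
Writing $e^{2\beta X}=e^{2\beta Y}e^{2\beta(X-Y)}$, we get $\Phi(2\beta)\le2\Phi(\beta)+3F_\beta+\log Z_\beta$. Since $|\Phi(\beta)|/\beta\le\|X\|_\infty$, which is integrable, it follows that
$$\mathbf E\frac{\Phi(2\beta)}{2\beta}-\mathbf E\frac{\Phi(\beta)}\beta\le\frac{3\,\mathbf EF_\beta}{2\beta}.\tag{7}$$
The ratio $\Phi(\beta)/\beta$ tends to $\int X\,d\mu=0$ as $\beta\to0$, and to $\max X$ as $\beta\to\infty$. Summing (7) over $\beta=2^j$, $j\in\mathbf Z$, we obtain by dominated convergence
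$$\mathbf E\max X\le3\,\mathbf E\sum_{j\in\mathbf Z}2^{-j}F(4^jx).$$
As $F$ is non-decreasing, $2^{-j}F(4^jx)\le2\int_{2^j}^{2^{j+1}}F(\beta^2x)\beta^{-2}d\beta$. The last sum is therefore at most $2\Psi(x)$. ∎

**Lemma 5.4.** *For $a\in\mathbf C^n$, the quantities $\Psi(|a|^2)$, $R(a)$ and $\mathbf E\|\sum g_ka_k\gamma_k\|_\infty$ are equivalent up to numerical constants.*

Together with (1), this gives (2) when characters are repeated. Repetitions are harmless in (1), because one may pass to complex Gaussian variables and merge equal characters.

*Proof.* Lemma 5.3 gives $R(a)\le6\Psi(|a|^2)$. Let
$$H(r)=-\log\mu\{t:\rho_a(t,0)\le r\}\le\log\mathcal N(\rho_a,r).$$
Since $Q_{|a|^2}(t)=\rho_a^2(t,0)/2$, we have $F(\beta^2|a|^2)\le\beta^2r^2/2+H(r)$ for every $r>0$. With $r(\beta)=\inf\{r>0:H(r)\le\beta^2r^2\}$, this gives $F(\beta^2|a|^2)\le\frac32\beta^2r(\beta)^2$. If $r<r(\beta)$, then $\beta<\sqrt{H(r)}/r$. By Fubini's theorem and (1),
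$$\Psi(|a|^2)\le\frac32\int_0^\infty r(\beta)^2d\beta\le3\int_0^\infty\sqrt{H(r)}\,dr\le K\,\mathbf E\Big\|\sum g_ka_k\gamma_k\Big\|_\infty .$$
Finally, split $g_k$ according to whether $|g_k|\le A$ or not. The contraction principle, Lemma 5.3 and the concavity of $\Psi$ give
$$\mathbf E\Big\|\sum g_ka_k\gamma_k\Big\|_\infty\le A\,R(a)+6\,\|g_1\mathbf 1_{|g_1|>A}\|_2\,\Psi(|a|^2).$$
For a large enough numerical $A$, the last two displays imply $\Psi(|a|^2)\le KR(a)$. ∎

### 5.2. Proofs of Theorem 2.1 and of its corollaries

*Step 1: symmetric differences.* We use Burkholder's good-$\lambda$ method [5]. Let $(y_k)$ be symmetric with predictable moduli. Put
$$Y_k=\sum_{j\le k}y_j\gamma_j,\qquad Y_k^*=\max_{j\le k}\|Y_j\|_\infty,\qquad\psi_k=\Psi(|y|^2_{\le k}).$$
Fix $\delta=\min(1/48,\kappa/2)$ and $\lambda>0$. The variables $c_k=\mathbf 1\{Y_{k-1}^*>\lambda,\ \psi_k\le\delta\lambda\}$ are predictable, and
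$$\Psi\big((c_k|y_k|^2)_k\big)\le\delta\lambda\,\mathbf 1\{Y_n^*>\lambda\}.$$
Let $\widetilde Y_k=\sum_{j\le k}c_jy_j\gamma_j$. Lemma 5.3 gives $\mathbf E\|\widetilde Y_n\|_\infty\le6\delta\lambda\,\mathbf P(Y_n^*>\lambda)$.

On the event $\{Y_n^*>2\lambda,\ \psi_n\le\delta\lambda\}$, we have $|y_k|\le\psi_n/\kappa\le\lambda/2$ for all $k$. If $\sigma$ is the first time at which $\|Y_\sigma\|_\infty>\lambda$, then $\|Y_\sigma\|_\infty\le3\lambda/2$ and $\widetilde Y_k=Y_k-Y_\sigma$ for $k\ge\sigma$. Hence $\max_k\|\widetilde Y_k\|_\infty>\lambda/2$ on this event. By Doob's inequality,
$$\mathbf P(Y_n^*>2\lambda)\le\mathbf P(\psi_n>\delta\lambda)+12\delta\,\mathbf P(Y_n^*>\lambda).$$
Integrating in $\lambda$, we obtain $\mathbf EY_n^*\le4\delta^{-1}\mathbf E\psi_n$.

*Step 2: the case $p=1$.* On an enlarged space, let $(d_k')$ be a decoupled tangent sequence ([11], Section 6.1). That is, given $\mathcal F_n$, the $d_k'$ are independent, and $d_k'$ has the conditional law of $d_k$ given $\mathcal F_{k-1}$. Let $\mathcal G_k=\mathcal F_k\vee\sigma(d_1',\dots,d_k')$. Given $\mathcal G_{k-1}$, the variables $d_k$ and $d_k'$ are independent with the same law. So $y_k=d_k-d_k'$ is symmetric with predictable moduli for $\mathcal H_{k-1}=\mathcal G_{k-1}\vee\sigma(|y_k|)$, $\mathcal H_n=\mathcal G_n$.

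We have $M_k=\mathbf E(Y_k|\mathcal F_n)$ and $|y|^2\le2(|d|^2+|d'|^2)$. Jensen's inequality, Step 1 and Lemma 5.2 give
$$\mathbf E\max_k\|M_k\|_\infty\le\mathbf EY_n^*\le K\,\mathbf E\Psi(|d|^2+|d'|^2)\le K\,\mathbf E\Psi(|d|^2).\tag{8}$$

*Step 3: the case $p>1$.* Let $A_k=\max_{j\le k}\|M_j\|_\infty$ and $A_0=0$. Then
$$A_n-A_{k-1}\le|d_k|+\max_{j\ge k}\|M_j-M_k\|_\infty .$$
Apply (8) to $(\mathbf 1_Bd_j)_{j>k}$ for $B\in\mathcal F_k$, and use $|d_k|\le\Psi(|d|^2)/\kappa$. This gives
$$\mathbf E(A_n-A_{k-1}|\mathcal F_k)\le\mathbf E(W|\mathcal F_k),\qquad\text{where }W=K\Psi(|d|^2).$$
The Garsia–Neveu lemma [13] states that such a bound, for an adapted increasing process, implies $\|A_n\|_p\le p\|W\|_p$. With Lemma 5.4, this proves Theorem 2.1. ∎

*Proof of Corollary 2.1.* We may assume that no $b_k$ vanishes. The function $\Psi^2$ is concave, non-decreasing and $1$-homogeneous. So there are $\lambda_k\ge0$ such that $\Psi^2(x)\le\sum\lambda_kx_k$ for all $x$, with equality at $x=|b|^2$. By Minkowski's inequality,
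$$\|\Psi^2(|d|^2)\|_{p/2}\le\sum_k\lambda_k\|d_k\|_p^2\le\Psi^2(|b|^2).$$
Theorem 2.1 and Lemma 5.4 give the result. ∎

*Proof of Corollary 2.2.* Take $d^*$ independent of $d$. Lemma 5.2, with $x=|d^*|^2$ and $x'=|d|^2$, gives $\mathbf E\Psi(|d|^2)\le2\,\mathbf E\Psi(|d^*|^2)$. By Lemma 5.4 and symmetrization,
$$\mathbf E\Psi(|d^*|^2)\le K\,\mathbf ER(d^*)\le K\,\mathbf E\Big\|\sum d_k^*\gamma_k\Big\|_\infty .$$
It remains to apply (8). ∎

### 5.3. Proof of Proposition 2.1

We first establish a comparison in the convex order. Let $Y$ be a centered random vector in $\mathbb H$ such that
$$\mathbf E|\langle h,Y\rangle|\ge\tfrac18|\langle h,v\rangle|\quad\text{for all }h\in\mathbb H.\tag{9}$$
We claim that, for every convex function $\varphi$ on $\mathbb H$,
$$\mathbf E\varphi(Y)\ge\tfrac12\big(\varphi(v/16)+\varphi(-v/16)\big).\tag{10}$$
Let $h_\pm$ be subgradients of $\varphi$ at $\pm v/16$, and let $h=(h_+-h_-)/2$. The function $\varphi$ dominates the maximum of the two corresponding affine functions, which is their mean plus half the modulus of their difference. Hence, for some real $c$,
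$$\mathbf E\varphi(Y)\ge\tfrac12\big(\varphi(v/16)+\varphi(-v/16)\big)-\tfrac1{16}\langle h,v\rangle+\mathbf E|\langle h,Y\rangle+c| .$$
As $Y$ is centered, $\mathbf E|\langle h,Y\rangle+c|\ge\frac12\mathbf E|\langle h,Y\rangle|$, and (10) follows from (9).

Let $W_l=N^{-1/2}\sum_iD_l^{(i)}$. Let $(\varepsilon_l')$ be new independent signs, and let $(\mathcal G_l)$ be generated by these signs and by the $N$ copies of the filtration. Denote by $A_l$ the event in (5), and put $B_l=\{\mathbf P(A_l|\mathcal G_{l-1})<1/2\}$. Then $\mathbf P(B_l)\le2\eta_0$.

Given $\mathcal G_{l-1}$, the vectors $D_l^{(i)}$ are independent and centered. By symmetrization and Khintchine's inequality, almost surely and for all $h$,
$$\mathbf E\big(|\langle h,W_l\rangle|\,\big|\,\mathcal G_{l-1}\big)\ge\frac14\,\mathbf E\Big(\Big(\frac1N\sum_i\langle h,D^{(i)}_l\rangle^2\Big)^{1/2}\Big|\,\mathcal G_{l-1}\Big).$$
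Outside $B_l$, the right-hand side is at least $\frac18|\langle h,v\rangle|$. We correct $W_l$ on $B_l$ by setting
$$\overline W_l=W_l+\tfrac18\mathbf 1_{B_l}\varepsilon_l'v .$$
Since $\mathbf E|s+\varepsilon_l't|\ge|t|$, the conditional law of $\overline W_l$ given $\mathcal G_{l-1}$ satisfies (9) almost surely.

We now argue by backward induction, as in the domination principle of [16]. For $f\in C(G)$, let
$$\varphi_l(f)=\mathbf E\Big\|f+\frac1{16}\sum_{k>l}\varepsilon_kb_k\chi_k\Big\|_\infty .$$
Applying (10) conditionally to the convex function $y\mapsto\varphi_l(\sum_{k<l}\Lambda_k\overline W_k+\Lambda_ly)$, we see that $\mathbf E\varphi_l(\sum_{k\le l}\Lambda_k\overline W_k)$ is non-decreasing in $l$. Therefore
$$\mathbf E\Big\|\sum_l\Lambda_l\overline W_l\Big\|_\infty\ge\frac1{16}\,\mathbf E\Big\|\sum_l\varepsilon_lb_l\chi_l\Big\|_\infty .$$
The correction is itself a Fourier series with martingale difference coefficients. By Corollary 2.1,
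$$\mathbf E\Big\|\sum_l\Lambda_l(\overline W_l-W_l)\Big\|_\infty\le\frac{K_1\sqrt{2\eta_0}}8\,\mathbf E\Big\|\sum_l\varepsilon_lb_l\chi_l\Big\|_\infty .$$
It suffices to choose $\eta_0$ with $K_1\sqrt{2\eta_0}\le1/4$. ∎

### 5.4. Proofs of Theorems 3.1 and 3.2

By Lemmas 5.1(iii) and 5.4, for $m>n$,
$$R^2(a^{(m)}-a^{(n)})\le K\big(\Psi^2(|a^{(m)}|^2)-\Psi^2(|a^{(n)}|^2)\big).$$
The sequence $\Psi(|a^{(n)}|^2)$ is non-decreasing, and it is bounded when $R(a)<\infty$. Consequently,
$$R(a)<\infty\quad\Longrightarrow\quad R(a-a^{(n)})\to0.\tag{11}$$

To prove Theorem 3.1, fix $A>0$. Let $\tau=\inf\{n:\Psi(|d^{(n)}|^2)>A\}$ and $\tilde d_k=d_k\mathbf 1_{k\le\tau}$. By subadditivity, $R(\tilde d)\le K(A+\sup_k|d_k|)$, which is integrable. Theorem 2.1, (11) and dominated convergence give
$$\mathbf E\sup_{m>n}\Big\|\sum_{n<k\le m}\tilde d_k\gamma_k\Big\|_\infty\le K\,\mathbf ER(\tilde d-\tilde d^{(n)})\to0 .$$
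So $\sum d_k\gamma_k$ converges uniformly almost surely on $\{\tau=\infty\}$. As $A\to\infty$, these events increase to $\{J(d)<\infty\}$.

Theorem 3.2(a) follows in the same way from Corollary 2.1 and (11).

To prove (b), let $w$ be uniform on the unit circle and independent of the filtration, and adjoin it to the initial $\sigma$-field. We apply Proposition 2.1 with $\mathbb H=\mathbf C=\mathbf R^2$, $D_k=w\xi_k$, $\Lambda_kz=za_k\gamma_k$ and $v=\delta/4$.

The variable $\xi_k'=\xi_k\mathbf 1_{|\xi_k|\le2/\delta}$ satisfies $\mathbf E|\xi_k'|\ge\delta/2$. The covariance matrix of $w\xi_k'$ is thus at least $(\delta^2/8)\,\mathrm{Id}$. As $|\xi_k'|\le2/\delta$, Chebyshev's inequality provides $N=N(\delta)$ such that the empirical second moment matrix of $N$ copies of $w\xi_k'$ is at least $(\delta^2/16)\,\mathrm{Id}$ with probability at least $1-\eta_0$. Since $\langle h,D_k\rangle^2\ge\langle h,w\xi_k'\rangle^2$, condition (5) holds. By the triangle inequality,
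$$\sqrt N\,\mathbf E\|S_n\|_\infty\ge\frac\delta{128}R(a^{(n)}).$$

Finally, suppose that $J(a)=\infty$, so that $R(a^{(n)})\to\infty$, and set
$$V_n=\|S_n\|_\infty/R(a^{(n)}).\tag{12}$$
We have $\mathbf EV_n\ge c$ and $\|V_n\|_2\le K_1$. By the Paley–Zygmund inequality, $\mathbf P(V_n\ge c/2)\ge c^2/(4K_1^2)$. The event that $V_n\ge c/2$ infinitely often has at least this probability, and on it $\sup_n\|S_n\|_\infty=\infty$. ∎

### 5.5. Proof of Theorem 3.3

*Proof of (a).* As in the proof of Proposition 2.1 in [9], we decompose the sum according to the lag of the projections:
$$S_n=\sum_{j\in\mathbf Z}\ \sum_{k\le n}a_kP_{k-j}(\xi_k)\gamma_k.\tag{13}$$
For fixed $j$, the variables $P_{k-j}\xi_k$ are martingale differences with $\mathbf L^2$ norm $\alpha_j$. Corollary 2.1 gives
$$\Big\|\sup_{m>n}\|S_m-S_n\|_\infty\Big\|_2\le K_1R(a-a^{(n)})\sum_j\alpha_j ,$$
and (a) follows from (2) and (11).

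*Proof of (b).* We remove the correlations by a random translation. A related averaging over translates is used for Gaussian sequences in [21], Theorem 2. Let $w$ be uniform on the unit circle and $\theta$ uniform on $[0,2\pi]$, independent of each other and of $\mathcal A$. We adjoin them to every $\mathcal F_k$. The function $S_n'(t)=wS_n(t+\theta)$ has the same uniform norm as $S_n$. By (13),
$$S_n'=\sum_{j\in\mathbf Z}S'_{n,j},\qquad S'_{n,j}=\sum_{k\le n}a_kwe^{ik\theta}P_{k-j}(\xi_k)\gamma_k .$$

Choose $j_0$ with $\alpha:=\alpha_{j_0}>0$, and then $m\ge|j_0|$ such that
$$r_m:=K_1\sum_{|j|>m}\alpha_j\le\alpha/128 .$$
Let $I=\{j:|j|\le m,\ \alpha_j>0\}$ and $\mathbb H=\mathbf C^I$, viewed as a real Euclidean space. Define
$$D_l=\big(we^{i(l+j)\theta}P_l\xi_{l+j}\big)_{j\in I},\qquad\Lambda_lz=\sum_{j\in I}z_ja^{(n)}_{l+j}e^{i(l+j)t},$$
with $a_k=0$ for $k\le0$. Then $\sum_{|j|\le m}S'_{n,j}=\sum_l\Lambda_lD_l$, a finite sum. The $D_l$ are identically distributed martingale differences. Averaging first in $w$ and then in $\theta$ gives
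$$\mathbf E\langle h,D_l\rangle^2=\frac12\sum_{j\in I}|h_j|^2\alpha_j^2.\tag{14}$$
Let $v\in\mathbb H$ have coordinate $\alpha/2$ at $j_0$ and $0$ elsewhere, so that $\Lambda_lv=(\alpha/2)a^{(n)}_{l+j_0}e^{i(l+j_0)t}$. The quadratic form $\mathbf E\langle h,D_l\rangle^2-\langle h,v\rangle^2$ is positive definite. By the law of large numbers, (5) holds for some $N$ which does not depend on $l$, $a$ or $n$.

Add $N$ independent copies of $S_n'$ and divide by $\sqrt N$. By Proposition 2.1, the terms with $|j|\le m$ have a sum whose expected norm is at least $(\alpha/64)R(a^{(n)})$. For each $j$, the normalized sum of the copies of $S'_{n,j}$ has martingale difference coefficients with $\mathbf L^2$ norms $|a_k|\alpha_j$, *whatever the value of $N$*. By Corollary 2.1, the terms with $|j|>m$ contribute at most $r_mR(a^{(n)})$. Therefore
$$\sqrt N\,\mathbf E\|S_n\|_\infty\ge(\alpha/64-r_m)R(a^{(n)})\ge\frac\alpha{128}R(a^{(n)}).$$
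The last assertion of (b) follows from the Paley–Zygmund inequality, as in Section 5.4.

*Proof of (c).* Assume that $J(a)=\infty$, and define $V_n$ by (12). We show that for each $\delta\in\,]0,1]$ there is $c_\delta>0$ such that
$$\liminf_n\mathbf E(V_n\mathbf 1_B)\ge c_\delta\quad\text{whenever }B\in\textstyle\bigcup_l\mathcal F_l\text{ and }\mathbf P(B)\ge\delta.\tag{15}$$
This is enough. Indeed, $(V_n)$ is bounded in $\mathbf L^2$, so approximation extends (15) to every $B\in\bigvee_l\mathcal F_l$ with $\mathbf P(B)>\delta$. On the other hand, $V_n\to0$ on the event $\{\sup_n\|S_n\|_\infty<\infty\}$, which must therefore be negligible.

In the proof of (b), choose now $m$ with $r_m\le\sqrt\delta\,\alpha/128$, and replace $v$ by $\sqrt\delta\,v$. Let $\zeta_i$ be independent Bernoulli variables with parameter $\delta$, independent of everything else. By (14) and the law of large numbers, there is $N$, independent of $B$, such that the form
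$$\frac1N\sum_i\zeta_i\langle h,D_0^{(i)}\rangle^2-\langle h,v\rangle^2$$
is positive definite with probability greater than $1-\eta_0$. Increasing the parameter of the $\zeta_i$ can only increase this probability.

Since $T$ is mixing, $(\mathbf 1_B,D_l)$ converges in law, as $l\to\infty$, to a pair with independent components. Positive definiteness is an open condition. Hence there is $l_1$ such that $B\in\mathcal F_{l_1}$ and the martingale differences $(\mathbf 1_BD_l)_{l>l_1}$ satisfy (5).

Repeat the argument of (b), keeping only the projections $P_l$ with $l>l_1$ and multiplying them by $\mathbf 1_B$. We obtain
$$\sqrt N\,\mathbf E\big(\mathbf 1_B\|S_n-\mathbf E(S_n|\mathcal F_{l_1})\|_\infty\big)\ge\frac{\sqrt\delta\,\alpha}{64}\big(R(a^{(n)})-R(a^{(l_1+j_0)})\big)-r_mR(a^{(n)}),$$
where $a^{(k)}=0$ for $k\le0$. By (13), Corollary 2.1 and dominated convergence,
$$\mathbf E\|\mathbf E(S_n|\mathcal F_{l_1})\|_\infty\le K_1\sum_j\alpha_jR\big(a^{(n\wedge(l_1+j))}\big)=o\big(R(a^{(n)})\big).$$
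This proves (15) with $c_\delta=\sqrt\delta\,\alpha/(128\sqrt N)$. ∎

### 5.6. Proof of Proposition 3.1

Fix an integer $L\ge1$, let $r=L^2$, and set $n_l=4^ln_0$ for $1\le l\le r$, where $n_0\ge3L$. Let $b_k=1$ if $k=n_l+j$ with $1\le l\le r$ and $1\le j\le L$, and $b_k=0$ otherwise. The Cauchy–Schwarz inequality gives
$$R^2(b)\le r\,\mathbf E\sup_t\sum_l\Big|\sum_{j\le L}\varepsilon_{n_l+j}e^{ijt}\Big|^2\le r\big(rL+L^2\sqrt r\big)=2r^2L .$$

Let $\mathcal K$ be the Fejér kernel with Fourier coefficients $(1-|j|/2L)_+$. For signs $s_l$, put
$$\nu(dt)=\mathcal K(t)\prod_l(1+s_l\cos n_lt)\,\mu(dt).$$
The sums $\sum_l\eta_ln_l$ with $\eta_l\in\{-1,0,1\}$ are at mutual distance at least $n_1/3\ge4L$. So $\nu$ is a probability, and $\int e^{i(n_l+j)t}\nu(dt)=\frac{s_l}2(1-j/2L)$ for $1\le j\le L$. Optimizing over the signs, we get
$$\Big\|\sum_kb_k\xi_k\gamma_k\Big\|_\infty\ge\frac12\sum_l\Big|\sum_{j\le L}\Big(1-\frac j{2L}\Big)\xi_{n_l+j}\Big| .$$
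The $\xi_k$ are Gaussian with non-negative covariances, so the right-hand side has expectation at least $K^{-1}r\|\xi_1+\dots+\xi_L\|_2$. By monotone convergence, $L^{-1}\|\xi_1+\dots+\xi_L\|_2^2\to(\sum_j\alpha_j)^2=\infty$. Thus
$$\mathbf E\Big\|\sum_kb_k\xi_k\gamma_k\Big\|_\infty\Big/R(b)\to\infty\quad\text{as }L\to\infty,$$
uniformly in $n_0$.

After rescaling, we can therefore choose sequences $b^{[i]}$ with successive finite supports such that $R(b^{[i]})\le2^{-i}$ and $\mathbf E\|\sum_kb_k^{[i]}\xi_k\gamma_k\|_\infty\ge i$. Their sum $a$ satisfies $R(a)\le1$ and $\sup_n\mathbf E\|S_n\|_\infty=\infty$. A Gaussian seminorm which is finite with positive probability is integrable ([17], Chapter 3). Hence $\sup_n\|S_n\|_\infty=\infty$ almost surely. ∎

## Appendix

### A.1. A correlation inequality

The following lemma is due to Ginibre [14]. We include a proof which covers all compact abelian groups at once.

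**Lemma A.1.** *Let $x_1,\dots,x_n\ge0$. Under the probability proportional to $\exp(\sum_jx_j\operatorname{Re}\gamma_j)\,\mu$, the covariance of $\operatorname{Re}\gamma_k$ and $\operatorname{Re}\gamma_l$ is non-negative for all $k,l\le n$.*

*Proof.* Let $\Gamma$ be the image of $G$ under $(\gamma_1,\dots,\gamma_n)$, a closed subgroup of the multiplicative torus $\mathbb T^n$. Define the compact groups
$$\Gamma'=\{u\in\mathbb T^n:u^2\in\Gamma\},\qquad\Gamma''=\{(u,v)\in\Gamma'\times\Gamma':uv\in\Gamma\}.$$
The homomorphism $(u,v)\mapsto(t,t')=(uv,u\bar v)$ maps $\Gamma''$ onto $\Gamma\times\Gamma$: given $(t,t')$, take $u$ with $u^2=tt'$ and $v=t\bar u$. It therefore sends Haar measure to Haar measure.

Under the Haar measure of $\Gamma''$, the variable $u$ is uniform on $\Gamma'$ and, given $u$, the variable $v$ is uniform on $\bar u\Gamma=u\Gamma$. So $u$ and $v$ are independent and identically distributed given the coset $u\Gamma$. It follows that $\mathbf E\,\varphi(u)\varphi(v)\ge0$ for every real continuous $\varphi$.

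Up to a positive factor, the covariance equals
$$\mathbf E\Big[(\operatorname{Re}t_k-\operatorname{Re}t_k')(\operatorname{Re}t_l-\operatorname{Re}t_l')\exp\Big(\sum_jx_j(\operatorname{Re}t_j+\operatorname{Re}t_j')\Big)\Big].$$
Now $\operatorname{Re}t_j+\operatorname{Re}t_j'=2\operatorname{Re}u_j\operatorname{Re}v_j$ and $\operatorname{Re}t_j-\operatorname{Re}t_j'=-2\operatorname{Im}u_j\operatorname{Im}v_j$. Expanding the exponential, we obtain a series of terms $\mathbf E\,\varphi(u)\varphi(v)$ with non-negative coefficients. ∎
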